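# Caustics and switching surfaces of large fluctuations near a saddle point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the singular features of the pattern of optimal fluctuational paths near a hyperbolic stationary state, for any number of variables. They are governed by the shape of one curve, the most probable escape path. Up to a smooth term, the action is asymptotically half the squared distance to this path. Generically, caustics and switching surfaces reach the stationary state if the second smallest relaxation rate is less than twice the smallest, and stay away from it if this ratio exceeds two. For a saddle in the plane, the range $1<\mu<3/2$ of the eigenvalue ratio proposed earlier is thus replaced by $1/2<\mu<2$. We also find the shape of the switching line and the largest number of coexisting optimal paths.

---

Rare large fluctuations set the lifetimes of metastable states and shape the tails of probability distributions. For weak noise, a fluctuation to a given point almost always follows a path of least action, the optimal path [1]. In the absence of detailed balance the action develops kinks [2]. Dykman, Millonas and Smelyanskiy [3] explained their origin: an optimal path is replaced by a competing one on a *switching line* before it can touch a caustic. By linearizing the equations of motion they also found that a caustic and a switching line can start at a saddle point in the plane. They obtained the exponent of this caustic and proposed $1<\mu<3/2$ as the criterion for its onset, where $\mu$ is the modulus of the ratio of the stable eigenvalue to the unstable one.

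Other planar situations have since been analyzed by formal methods. Maier and Stein showed that the action generically has no second derivative at a saddle [4]. They also derived Landau-type equations with noninteger powers for symmetric systems in which a cusp is tuned to the saddle [5]. Smelyanskiy, Dykman and Maier found a self-similar switching line that spirals into an unstable focus [6]. Rigorous results give smoothness of the action on a dense open set [7] and the topology of singular sets of Hamilton–Jacobi equations [8], but do not decide whether the singularities reach a saddle. The sharp escape rates of [9,10] are obtained under smoothness assumptions on the action.

Here we solve the local problem for the nonlinear equations, in any dimension $d\ge2$. We consider

$$\dot q=K(q)+\zeta(t),\qquad q\in\mathbb R^d, \tag{1}$$

where $K$ is smooth and the components of $\zeta$ are independent Gaussian white noises of small intensity $D$. To logarithmic accuracy, the quasistationary density about a linearly stable state $q_a$ is $\exp(-S/D)$, with [1]

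$$S(q)=\inf\int\tfrac12|\dot q-K|^2\,dt . \tag{2}$$

The infimum is over paths of any duration from $q_a$ to $q$. The extremals are trajectories of the Hamiltonian $H=\frac12|p|^2+p\cdot K$. All our statements concern the function (2). Below, $C$ and $\alpha$ denote positive constants.

Let $q=0$ be another zero of $K$, with no eigenvalue of $K'(0)$ on the imaginary axis. We call it the saddle, whatever the number of unstable directions. The moduli of the real parts of the eigenvalues are the *rates* $\nu_1\le\dots\le\nu_d$. We choose the unit of time so that $\nu_1=1$.

The stable and unstable manifolds of the point $q=p=0$ are Lagrangian and lie in $H=0$. For the linearized flow $d(q\cdot p)/dt=|p|^2$. Hence $q\cdot p=\int_{-\infty}^0|p|^2dt$ on the unstable subspace, and $q\cdot p=-\int_0^\infty|p|^2dt$ on the stable one. The two manifolds are therefore graphs, $p=\nabla V_+$ and $p=-\nabla V_-$, with $V_\pm(0)=0$. The Hessians of $V_+$ and $V_-$ at $0$ are nonnegative, and their kernels are the unstable and stable subspaces of $K'(0)$. So $U=V_++V_-$ has a positive definite Hessian $G$.

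Put $b=K-\nabla V_-$ and $c=K+\nabla V_+=b+\nabla U$. The condition $H=0$ gives the standard identities

$$\tfrac12|\dot q-K|^2=\tfrac12|\dot q-b|^2-\frac{dV_-}{dt},\qquad \tfrac12|\nabla U|^2+b\cdot\nabla U=0 . \tag{3}$$

The matrix $B=b'(0)$ is stable, with decay rates $\nu_j$, and

$$GB+B^TG=-G^2 . \tag{4}$$

We measure distances and curvatures with the scalar product $\langle x,y\rangle=x\cdot Gy$ and its norm $\|\cdot\|$. By (4), $c'(0)$ is minus the adjoint of $B$ in this product. Let $\Omega$ be a sublevel set of $U$, so small that it is convex, $q_a\notin\bar\Omega$, and the flow of $b$ contracts distances in it at a positive rate. The field $b$ points inward on $\partial\Omega$.

By (3), the saddle can be reached from $q$ at the cost $V_-(q)$. Therefore

$$W(q)=S(q)+V_-(q)-S(0)\ge0,$$

with equality on optimal paths to the saddle. We make one assumption, that the most probable escape path is unique and nondegenerate. Precisely, it is a Hamiltonian trajectory from $(q_a,0)$ to $(0,0)$, it enters $\Omega$ for the last time at a point $z_0$, and

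$$W(z)\ge\alpha|z-z_0|^2\qquad(z\in\partial\Omega). \tag{5}$$

From then on it is an orbit $\gamma(t)$ of $b$, with $\gamma(0)=z_0$. We denote the closure of this orbit by $\Gamma$.

Each mode of $\gamma$ with rate below 2 behaves asymptotically as in the linear approximation, with a definite amplitude. In particular $\gamma(t)=e^{Bt}v+O(e^{-(1+\delta)t})$ for some $\delta>0$, where $v$ lies in the spectral subspace of rate 1.

Let $\Sigma$ be the switching set, the set of points reached by more than one optimal path. We distinguish paths by their last passage through $\Omega$, and we count a path that first arrives at the saddle and then leaves it. We shall prove four statements.

**(I)** *For some $\theta>0$,*

$$S(q)=S(0)-V_-(q)+\tfrac12\,[1+O(|q|^\theta)]\,\operatorname{dist}^2(q,\Gamma). \tag{6}$$

*Suppose $r_n\to0$ and the sets $\Gamma/r_n$ converge locally to $\Gamma_\infty$. Then every point of the medial axis of $\Gamma_\infty$ (the set of points with more than one nearest point in $\Gamma_\infty$) is a limit of points of $\Sigma/r_n$. Conversely, a limit of points of $\Sigma/r_n$ at which the momentum jumps by at least $\alpha r_n$ lies on this axis.*

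**(II)** *Let $\nu_2>1$ and $v\ne0$. If the curvature of $\Gamma$ is bounded, a neighborhood of the saddle contains neither switching points nor caustics. There $\nabla S$ is Lipschitz, and $S$ is smooth except on one hypersurface, the cut, across which its Hessian jumps. If the curvature is unbounded, both $\Sigma$ and the caustic accumulate at the saddle. They also do so if $\nu_2=1$ and $v\neq0$ is not an eigenvector of $B$.*

**(III)** *Let the eigenvalues of $B$ with rates below 2 be real and simple, $1=\nu_1<\dots<\nu_k<2$, with nonzero amplitudes, and let no rate equal 2. In every sufficiently small neighborhood of the saddle, the largest number of optimal paths ending at one point is $\lfloor k/2\rfloor+1$.*

**(IV)** *In (III), let $k=2$ and $\lambda=\nu_2$. There are smooth local coordinates $(\xi,\chi,\dots)$, with the cut at $\xi=0$, in which $\Sigma$ and the caustic are each a single smooth graph over the half-space $\chi>0$:*

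$$
\begin{aligned}
\xi_{\rm sw}&=-\frac{2-\lambda}{2(\lambda-1)}\,[2(\lambda-1)\chi]^{1/(2-\lambda)}\,[1+o(1)],\\
\xi_{\rm c}&=-\frac{2-\lambda}{\lambda-1}\,[\lambda(\lambda-1)\chi]^{1/(2-\lambda)}\,[1+o(1)].
\end{aligned}\tag{7}
$$

We shall see that, for $\nu_2>1$ and $v\neq0$, the curvature is bounded exactly when $\gamma(t)-e^{-t}v=O(e^{-2t})$. This holds if $\nu_2>2$. It fails if $\nu_2<2$ and a mode of rate $\nu_2$ has nonzero amplitude. For $\nu_2=1$, most vectors $v$ are not eigenvectors, unless $B$ is scalar on its slowest subspace. These conditions on the amplitudes exclude only proper invariant submanifolds of the flow of $b$, hence a null set of entry points $z_0$. This is what we mean by *generic*.

For a saddle in the plane $\nu_2=\max(\mu,1/\mu)$. Generically, then, the singularities reach it for $1/2<\mu<2$, and do not for $\mu<1/2$ or $\mu>2$. At $\mu=1$ we need $K'(0)$ to be nonsymmetric, which makes $B$ a Jordan block. At the two endpoints the curvature decides.

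The assumptions can be checked by hand for the drift

$$K=(q_1-q_1^3,\ q_1^2-\lambda q_2),\qquad \lambda>1,\qquad q_a=(1,1/\lambda). \tag{8}$$

Here $V_-=q_1^2-q_1^4/2$ and $b=(q_1^3-q_1,\ q_1^2-\lambda q_2)$, and the first identity in (3) holds in the whole plane. The unstable manifold of $q_a$ for $b$ is a graph $q_2=Y(q_1)$ over $q_1>0$, and one half of it ends at the saddle. This half is therefore an optimal path, and $W$ is the infimum of $\frac12\int|\varphi|^2dt$, with $\varphi=\dot q-b$, over paths from $q_a$.

Extend $Y$ as an even function. Paths of small cost that end in $\bar\Omega$ stay in the strip $|q_1|\le2$, where $Y'$ is bounded. The deviation $w=q_2-Y(q_1)$ obeys $\dot w=-\lambda w+\varphi_2-Y'\varphi_1$, so $W\ge\alpha w^2$ in $\bar\Omega$. For $q_1<0$, the inequality $\varphi_1^2/2\ge dV_-/dt$ gives $W\ge V_->0$. Thus (5) holds.

Along the escape path $q_1\sim Ce^{-t}$ and $q_2=\int_{-\infty}^te^{-\lambda(t-s)}q_1^2(s)\,ds$. So $q_2/q_1^2$ is unbounded exactly when $\lambda\le2$. By (II), this is precisely the range in which the singularities of the system (8) reach the saddle.

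We now turn to the proofs. We first check that $S$ is smooth near $z_0$, which is an instance of the avoidance of caustics by optimal paths [3,7]. We use two standard facts. Near $q_a$, $S$ is smooth [7]. Elsewhere it is locally semiconcave, and each point $z$ is the end of an optimal extremal whose momentum $p$ is a supergradient of $S$ [11].

Since $W\ge0=W(z_0)$, semiconcavity gives $|p-p_0|\le C|z-z_0|$, where $p_0=-\nabla V_-(z_0)$. For $z$ near $z_0$ the extremal, traced backward, therefore follows the escape path into the region around $q_a$ where $S$ is smooth. So $(z,p)$ lies on the smooth sheet of the unstable manifold of $(q_a,0)$ that passes through $(z_0,p_0)$. The bound on $p-p_0$ shows that the tangent space of this sheet projects onto $\mathbb R^d$. The sheet is thus a smooth graph, and $S$ is smooth near $z_0$.

Next we reduce (2) to a minimization over one variable. Splitting a path at its last visit to $\partial\Omega$ and using (3), we get $W(q)=\inf_Tf(q,T)$ for $q\in\Omega$, where

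$$f(q,T)=\inf\Big\{W(q(0))+\tfrac12\int_0^T|\dot q-b|^2dt\Big\}. \tag{9}$$

The paths in (9) stay in $\bar\Omega$, start on $\partial\Omega$ and end at $q$. With $P=p+\nabla V_-$, the Hamiltonian equations read

$$\dot q=b(q)+P,\qquad \dot P=-b'(q)^TP . \tag{10}$$

By (5), for small $P$ the function $W(z)-P\cdot z$ has a unique minimum point $Z(P)$ on $\partial\Omega$. The minimum is nondegenerate and $Z$ is smooth. We look for a solution of (10) with $q(0)=Z(P(0))$ and a prescribed small value $P(T)=\pi$.

Given a trial path in $\bar\Omega$, solve the equation for $P$ backward from $\pi$. Contraction gives $|P(t)|\le C|\pi|e^{-\alpha(T-t)}$. Then solve for $q$ forward from $Z(P(0))$. The new path stays in $\bar\Omega$, because $b$ points inward. In the supremum norm, this map of paths has Lipschitz constant $O(|\pi|)$, and its derivatives are bounded uniformly in $T$. It therefore has a unique fixed point. The endpoint $Q_T(\pi)$ of this solution is smooth, with derivatives in $\pi$ bounded uniformly in $T$.

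Let $T\to\infty$, measuring time from the end. Any limit of these solutions tends to $(0,0)$ in the past, so it lies on the unstable manifold $P=\nabla U$. Hence $Q_T\to(\nabla U)^{-1}$ uniformly, and by interpolation with all derivatives. For small $q$ and large $T$ there is thus exactly one such solution ending at $q$.

This solution is the unique minimizer in (9). Let $q(t)+\Delta(t)$ be a competitor, and put $\varphi=\dot\Delta-b(q+\Delta)+b(q)$. By (10), $P\cdot\varphi=d(P\cdot\Delta)/dt+O(|P||\Delta|^2)$. The excess cost of the competitor is therefore

$$W(q(0)+\Delta(0))-W(q(0))-P(0)\cdot\Delta(0)+\tfrac12\int|\varphi|^2dt+O(|\pi|)\int|\Delta|^2dt .$$

The first three terms add up to at least $\alpha|\Delta(0)|^2$. Contraction gives $\int|\Delta|^2\le C(|\Delta(0)|^2+\int|\varphi|^2)$. So the excess is positive for small $\pi$.

It follows that $f$ is smooth, with $\nabla f=\pi$ and $\partial_Tf=-\frac12|\pi|^2-b\cdot\pi$. The solution with $\pi=0$ is $\gamma$, so $f$ and $\nabla f$ vanish at $q=\gamma(T)$. Consequently $g=f-U$ tends to zero with all $q$-derivatives as $T\to\infty$, and it satisfies

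$$\partial_Tg+c\cdot\nabla g+\tfrac12|\nabla g|^2=0 . \tag{11}$$

Reaching a small neighborhood of the saddle in a bounded time has a cost bounded away from zero, whereas $W\le U$. So for small $q$ only large $T$ matter, and

$$S(q)=S(0)+V_+(q)+\min_{T\le\infty}g(q,T),\qquad g(q,\infty)=0 .$$

The value $T=\infty$ is the path through the saddle. Different minimizers have different final momenta, since a solution of (10) traced backward first meets $\partial\Omega$ after a definite time. Thus $\Sigma$ is exactly the set where $S$ is not differentiable. The critical points of $f(q,\cdot)$ are the extremals of zero energy. The caustic is the set of $q$ at which $\partial_Tf=\partial_T^2f=0$ for some large $T$.

To control $g$ we use an estimate for transport equations. Let the vector fields $c_T$ converge, with all derivatives, to a field that vanishes at $0$ and whose eigenvalues there have real parts greater than $\nu>0$. Let $m(T)>0$ be such that $e^{\sigma T}m(T)$ is nondecreasing for some $\sigma<2\nu$. Suppose that $(\partial_T+c_T\cdot\nabla)h=F$, that all $q$-derivatives of $F$ are $O(m)$, and that $\nabla h=O(m)$ at some point which tends to $0$ as $T\to\infty$. Then, on a small ball,

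$$\nabla^jh=O(m)\qquad\text{for all }j\ge1. \tag{12}$$

To prove this, choose a scalar product in which $c_T$ expands at rate at least $\nu$ on a ball of small radius $r$, for large $T$. Backward characteristics stay in this ball. Let $N_j(T)$ be the maximum of $|\nabla^jh|$ on it. Differentiating the equation $j$ times gives, along characteristics,

$$\frac{d}{dT}|\nabla^jh|\le-j\nu|\nabla^jh|+C(N_1+\dots+N_{j-1}+m).$$

Also $N_1\le Cm+2rN_2$. If $r$ is small compared with $2\nu-\sigma$, Gronwall's inequality yields $N_2=O(m)$, and hence $N_1=O(m)$. The higher derivatives follow by induction.

Apply (12) to (11), with $c_T=c+\frac12\nabla g$ and $F=0$. At $q=\gamma(T)$ we know that $g=-U$ and $\nabla g=-\nabla U$. So we may take $m=m_0=e^{-(1-\varepsilon)T}$ with any small $\varepsilon>0$, and $m_0=e^{-T}$ if $\nu_2>1$. By (11), the bound $O(m_0)$ extends to all mixed derivatives of $g$. Taylor's formula about $\gamma(T)$ then gives

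$$g=\tfrac12\|\gamma\|^2-\langle\gamma,q\rangle+E,\qquad E=O\big(m_0(|q|+|\gamma|)^2\big),\qquad\nabla E=O\big(m_0(|q|+|\gamma|)\big). \tag{13}$$

The same bounds hold for the $T$-derivatives of $E$.

We can now prove (I). The Hessian of $f$ is $G+O(|q|+m_0)$, so

$$f(q,T)=\tfrac12[1+O(|q|+m_0)]\,\|q-\gamma(T)\|^2 .$$

Comparison with $T=\infty$ shows that $|\gamma(T)|\le C|q|$, both for a minimizer of $f$ and for a nearest point of $\Gamma$. Since $\gamma$ decays no faster than exponentially, $m_0=O(|q|^\theta)$ at these times. This proves (6). The final momentum is $P=G(q-\gamma(T))+o(|q|)$. So a jump of order $r_n$ produces two distinct nearest points in the limit, which is the converse statement in (I).

For the direct statement we use a known property of differentiable solutions of Hamilton–Jacobi equations [12]. On an open set free of $\Sigma$, the semiconcave function $W$ is $C^1$ and satisfies $\frac12|\nabla W|^2+b\cdot\nabla W=0$. Along a solution of $\dot q=b+\nabla W$, its increment equals $\frac12\int|\dot q-b|^2dt$. Along any other path, the increment is at most this integral. So these solutions are minimizers, and they obey (10) with $P=\nabla W$.

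Suppose that, along a subsequence, a ball around $x$ is free of $\Sigma/r_n$. Put $W_n(x)=W(r_nx)/r_n^2$. Follow such a solution, rescaled, from $x$ for a short fixed time $\tau$, and compare it with the path shifted by $(1-t/\tau)y$. This gives $W_n(x+y)\ge W_n(x)-l_n\cdot y-C|y|^2$, with $l_n$ bounded. By (6), the function $\frac12\operatorname{dist}^2(\cdot,\Gamma_\infty)$ obeys an inequality of the same form at $x$. That is impossible if $x$ has two nearest points, and (I) is proved.

The same property gives a test for switching: *if $\Sigma$ does not accumulate at the saddle, then for small $q$ every critical point of $f(q,\cdot)$ with large $T$ is a minimum.*

To see this, let $\mathcal N$ be a small ball around $0$ free of $\Sigma$. Fix $t_0$ so that $\gamma(t)\in\mathcal N$ for $t\ge t_0$. The extremal belonging to the critical point has zero energy and is uniformly close to $\gamma$. So $t_0$ is a critical point of $f(q(t_0),\cdot)$. Now $t_0$ is the unique minimum of $f(\gamma(t_0),\cdot)$, and it is nondegenerate. Hence it also minimizes $f(q(t_0),\cdot)$, and $P(t_0)=\nabla W(q(t_0))$. From then on the extremal stays in $\mathcal N$. By uniqueness for (10), it coincides with a solution of $\dot q=b+\nabla W$. Therefore $f(q,T)=W(q)$.

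To show that $\Sigma$ and the caustic reach the saddle, it now suffices to find the following. Along a sequence $T\to\infty$, we need continuous families $q(a)$, $0\le a\le2$, that tend to $0$ and satisfy

$$\partial_Tf=0,\qquad\partial_T^2f=\|\dot\gamma\|^2[1-a+o(1)]. \tag{14}$$

Indeed, $a=2$ then gives a maximum, and some $a$ near 1 gives a point of the caustic. Geometrically, we shall move from $\gamma(T)$ along the normal, past the center of curvature.

Consider first the case where $\nu_2=1$ and $v\ne0$ is not an eigenvector. Then $Bv\wedge B^2v\ne0$. On the slowest subspace, $e^{(B+1)T}$ and its inverse grow at most polynomially. So, up to powers of $T$, $|\gamma|$ is of order $e^{-T}$ and $|\dot\gamma\wedge\ddot\gamma|$ is of order $e^{-2T}$. The curvature $\kappa$ thus satisfies $1/\kappa=O(m_0)$.

Let $e_1,e_2$ be the unit tangent and the principal normal of $\Gamma$, and set $q=\gamma+(a/\kappa)e_2+se_1$ with $|s|\le m_0$. By (13), $\partial_Tf=-s\|\dot\gamma\|+O(m_0^3)$, and this expression is monotone in $s$. It vanishes at a unique $s=O(m_0^3/|\gamma|)$. At that point

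$$\partial_T^2f=\|\dot\gamma\|^2-\langle q-\gamma,\ddot\gamma\rangle+O(m_0^3)=\|\dot\gamma\|^2(1-a)+O(m_0^3).$$

For $\varepsilon<1/3$ this is (14), and the last sentence of (II) follows.

From now on $\nu_2>1$ and $v\ne0$. The remainder in (13) is too large for the full range $\nu_2\le2$, and we have to pass to curvilinear coordinates. Fix $0<\varepsilon<\delta<\min(\nu_2-1,1)$. Put $u=\|v\|e^{-T}$ and $v_1=v/\|v\|$. A prime will denote $\partial_u$. Write

$$\gamma=\sum_{j\in J}u^{\nu_j}v_j+\beta,\qquad Bv_j=-\nu_jv_j .$$

For (II) we take $J=\{1\}$. Then $\beta=O(u^{1+\delta})$, and the spectral component of $\beta$ along $v_1$ is $O(u^2)$. For (III) and (IV) we take $J=\{1,\dots,k\}$, and then $\beta=O(u^2)$. These bounds follow from $\dot\gamma=B\gamma+O(u^2)$ by variation of constants. Let

$$m(T)=u^2\Big[1+\max_{0\le t\le T}\frac{|\beta(t)|}{u(t)^2}\Big].$$

Then $e^{2T}m$ is nondecreasing and $m=O(u^{1+\delta})$. All $T$-derivatives of $\beta$ are $O(m)$.

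Let $\psi_t$ be the flow of $c$. As in Poincaré's linearization, define

$$x_j(q)=\lim_{t\to\infty}e^{\nu_jt}\langle v_j,\psi_{-t}(q)\rangle .$$

The $t$-derivative of the expression under the limit is $e^{\nu_jt}O(|\psi_{-t}(q)|^2)$. Since $\nu_j<2$, the limit exists with all derivatives. It satisfies $c\cdot\nabla x_j=\nu_jx_j$ and $\nabla x_j(0)=Gv_j$.

Put $\xi=x_1$. The hypersurface $\xi=0$ is the cut. It is invariant under $c$, and the rates on it are at least $\nu_2$. As coordinates we use $\xi$ and the projection $y$ of $q$ orthogonal to $v_1$.

The function $h=g+\sum_Jx_ju^{\nu_j}$ obeys $(\partial_T+c\cdot\nabla)h=-\frac12|\nabla g|^2$. The right side is $O(u^2)$ with all derivatives. By (13),

$$h(0,T)=\tfrac12u^2+O(u^{2+\delta}),\qquad\nabla h(0,T)=-G\beta+O(u^2).$$

We apply (12) twice. In the full neighborhood, with $\sigma=2-\varepsilon$, it shows that the derivatives of $h$ are $O(mu^{-\varepsilon})$. On the cut we may take $\nu>1$ and $\sigma=2$, so the derivatives along the cut are $O(m)$. The equation for $h$ extends both bounds to $T$-derivatives. Expanding first along the cut and then across it, we obtain

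$$g=\tfrac12u^2-\sum_Jx_ju^{\nu_j}-\langle\beta,y\rangle+O\big(u^{2+\delta}+|q|u^2+|q|^2m+|\xi|mu^{-\varepsilon}\big). \tag{15}$$

The operator $u\partial_u$ may be applied to (15) any fixed number of times without changing the remainder. The bounds on $h$ also give $\nabla g'=-\nabla\xi+O(u^{\delta-\varepsilon})$.

Take $J=\{1\}$. Then $\gamma'\to v_1$, and $u^2\gamma''=u^2\beta''=(B^2+B)\beta+O(u^2)$. The matrix $B^2+B$ is invertible on the invariant complement of $v_1$. So, if $w$ is the part of $\beta''$ orthogonal to $v_1$, the three quantities $1+\kappa$, $1+\|w\|$ and $1+|\beta|/u^2$ are comparable. In particular, the curvature is bounded exactly when $\beta=O(u^2)$.

Suppose it is unbounded. Choose times $T\to\infty$ at which the maximum in the definition of $m$ is attained at $t=T$. At these times $\|w\|$ is comparable with $m/u^2$, which tends to infinity. Take $y=aw/\|w\|^2$ and $\xi=O(u)$. Then $|q|=O(u^2/m)\to0$, and the remainder in (15) is $o(u^2)$. Hence $g'=-\xi+O(u)$, and $g'$ vanishes at a unique $\xi=O(u)$. At that point $g''=1-a+o(1)$, which is (14).

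Suppose instead that $m=O(u^2)$. This covers bounded curvature with $J=\{1\}$, and also the setting of (III) and (IV). Equation (15) becomes

$$g=\tfrac12u^2-\sum_Jx_ju^{\nu_j}+O\big(u^{2+\delta}+|q|u^2+|\xi|u^{2-\varepsilon}\big). \tag{16}$$

This has the form of a Landau free energy, with the order parameter $u\ge0$.

For $J=\{1\}$ we get $g'=u[1+o(1)]-\xi[1+o(1)]$, where $o(1)$ refers to $q,u\to0$. If $\xi\le0$ there is no critical point, and $S=S(0)+V_+$. If $\xi>0$, every critical point has $u=\xi[1+o(1)]$ and $g''=1+o(1)$. So there is exactly one, and it is the minimum. The gradient of the minimum value is $O(\xi)$, and its Hessian is

$$\nabla^2g-\frac{\nabla g'\otimes\nabla g'}{g''}=-\nabla\xi\otimes\nabla\xi+o(1).$$

This completes the proof of (II).

We turn to (III). At any critical point, (16) gives $|\xi|\le Cu^\delta$. On the interval of small $u$ where this inequality holds, the remainder in (16) is $o(u^2)$. On that interval

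$$\prod_{j=1}^k(u\partial_u-\nu_j)\,(ug')=u^2\Big[\prod_{j=1}^k(2-\nu_j)+o(1)\Big]>0 .$$

By Rolle's theorem, $g'$ has at most $k$ zeros, counted with multiplicity. Minima are separated by maxima, and only one minimum can lie at $u=0$. So there are at most $\lfloor k/2\rfloor+1$ minima.

To attain the bound, let $n=\lfloor k/2\rfloor\ge1$ and consider

$$\Phi_X(s)=\tfrac12s^2-\sum_{j=1}^{2n}X_js^{\nu_j}.$$

A nontrivial combination of $l$ distinct powers has at most $l-1$ positive zeros, counted with multiplicity. So there is a unique $X^0$ for which $\Phi_{X^0}$ has double zeros at $s=1,\dots,n$, and it has no other positive zeros. The same rule shows that $X_1^0\ne0$. Thus $\Phi_{X^0}\ge0$, its slope at $s=0$ is positive, and its $n$ interior minima are nondegenerate.

The $x_j$ are independent coordinates, because the amplitudes are nonzero. Put $u=rs$ and $x_j=r^{2-\nu_j}X_j$ for $j\le2n$, and set the remaining coordinates to zero. By (16),

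$$g/r^2=\Phi_X(s)+O\big((u^\delta+|q|)s^2+r^{1-\varepsilon}s^{2-\varepsilon}\big).$$

For $X$ near $X^0$ and small $r$, the function $g$ is therefore positive for $s>0$, except possibly near $s=1,\dots,n$. Near each of these points it has one local minimum. As $r\to0$, the $n$ minimum values of $g/r^2$ converge uniformly in $X$ to those of $\Phi_X$. The latter vanish at $X^0$, and their Jacobian matrix $(-i^{\nu_j})$ has rank $n$. By the Brouwer degree, for each small $r$ some $X$ near $X^0$ makes all $n$ values vanish. These minima then tie with $u=0$, which gives $n+1$ optimal paths and proves (III).

For (IV), put $\chi=x_2$. Wherever critical points can occur,

$$g=\tfrac12u^2-\xi u-\chi u^\lambda+o(u^2).$$

There are at most two critical points, so switching can only be a tie between $u=0$ and an interior minimum. The equations $g=g'=0$ force $\chi>0$ and give

$$u^{2-\lambda}=2(\lambda-1)\chi\,[1+o(1)],\qquad \xi=-\frac{2-\lambda}{2(\lambda-1)}\,u\,[1+o(1)].$$

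The equations $g'=g''=0$ of the caustic also force $\chi>0$, and give

$$u^{2-\lambda}=\lambda(\lambda-1)\chi\,[1+o(1)],\qquad \xi=-\frac{2-\lambda}{\lambda-1}\,u\,[1+o(1)].$$

Divide $u$ and $\xi$ by $\chi^{1/(2-\lambda)}$. Each pair of equations then converges in $C^1$ to a pair with a nondegenerate solution. By the implicit function theorem, each has exactly one solution, which depends smoothly on $\chi>0$ and on the remaining coordinates.

It remains to check that the first solution is a true switching point. There $g''>0$, and by Rolle's theorem the other critical point lies between $0$ and $u$. So $g\ge0$ throughout, and (7) is proved.

In the plane, (7) has a simple meaning. Let $\eta$ be the coordinate orthogonal to $v$. The escape path is $\eta\simeq M\xi^\lambda$ with $M\ne0$, and $\chi\simeq M\eta$ near the cut. The two curves (7) are then, to leading order, the medial axis and the evolute of the curve $\eta=M\xi^\lambda$. The exponent $1/(2-\lambda)$ of the caustic is the one found in [3].

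We can also see where the bound $3/2$ came from. The cut departs from its tangent by $O(\eta^2)$. For $\lambda>3/2$ this exceeds the distance between the cut and the caustic, so the caustic cannot be located in rectilinear coordinates. It nevertheless exists up to $\lambda=2$. The distances of the two curves from the cut have the limiting ratio

$$\xi_{\rm sw}/\xi_{\rm c}\to\tfrac12\,(2/\lambda)^{1/(2-\lambda)} .$$

This ratio depends only on the eigenvalues, and it falls from $1$ to $\sqrt e/2$ as $\lambda$ goes from 1 to 2.

To conclude, near a hyperbolic stationary state the singular part of the action is set by the distance to the most probable escape path. This one law covers saddles, nodes and foci in any dimension. For a focus it relates the spiral switching line of [6] to the medial axis of a spiral. Generically, switching surfaces reach the stationary state when a second mode relaxes less than twice as fast as the slowest one. For a real spectrum, the number of such slow modes fixes how many optimal paths can coexist. We have not treated degenerate escape paths. When $v=0$, or when $v$ is an eigenvector belonging to a multiple slowest rate, (I) still holds but we have no criterion for switching.

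---

[1] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, New York, 1984).

[2] R. Graham and T. Tél, Phys. Rev. A **31**, 1109 (1985); H. R. Jauslin, Physica A **144**, 179 (1987).

[3] M. I. Dykman, M. M. Millonas and V. N. Smelyanskiy, Phys. Lett. A **195**, 53 (1994), cond-mat/9410056.

[4] R. S. Maier and D. L. Stein, SIAM J. Appl. Math. **57**, 752 (1997), adap-org/9407003.

[5] R. S. Maier and D. L. Stein, J. Stat. Phys. **83**, 291 (1996); *How an anomalous cusp bifurcates*, cond-mat/0006119.

[6] V. N. Smelyanskiy, M. I. Dykman and R. S. Maier, Phys. Rev. E **55**, 2369 (1997).

[7] M. V. Day and T. A. Darden, Appl. Math. Optim. **13**, 259 (1985).

[8] P. Cannarsa, W. Cheng and A. Fathi, *Singularities of solutions of time dependent Hamilton–Jacobi equations. Applications to Riemannian geometry*, arXiv:1912.04863.

[9] F. Bouchet and J. Reygner, Ann. Henri Poincaré **17**, 3499 (2016).

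[10] B. Nectoux, *The Eyring–Kramers formula for non-Gibbsian diffusions in a double-well potential*, arXiv:2612.22087.

[11] P. Cannarsa and C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control* (Birkhäuser, Boston, 2004).

[12] A. Fathi, Ann. Fac. Sci. Toulouse Math. **12**, 479 (2003).
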